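\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\KL}{\mathcal{KL}_n}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\alw}{\mathsf{G}}
\newcommand{\ev}{\mathsf{F}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\aud}{\mathit{aud}}
\newcommand{\mon}{\mathit{mon}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}
\newcommand{\Sig}{\mathit{Sig}}
\newcommand{\step}{\mathit{step}}
\newcommand{\emit}{\mathit{emit}}
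\newcommand{\one}{\mathit{one}}
\newcommand{\match}{\mathit{match}}
\newcommand{\SPR}{\mathrm{S5}^U_n+\mathrm{KT2}}
\newcommand{\SN}{\mathrm{S5}(\cN)}
\newcommand{\imp}{\Rightarrow}
\newcommand{\biimp}{\Leftrightarrow}

\begin{document}

\title{Knowledge and Time in Multi-Agent Systems:\\
Networks, Broadcast and Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The laws of knowledge and time in a multi-agent system depend on how the agents communicate. We determine when these laws can be axiomatized, both for strongly connected synchronous networks of reliable channels and for asynchronous message passing. For networks there is a dichotomy, governed by a simple kind of cut that we call a \emph{bottleneck}. A network without a bottleneck has the decidable, finitely axiomatized logic of synchronous perfect recall. The logic of any other network is $\Pi^1_1$-hard. For two-way point-to-point links, the first case occurs exactly when the graph is 2-connected. The homogeneous broadcast systems of Lomuscio, van der Meyden and Ryan fall under the second case, which settles a problem they left open. Without temporal operators, every one of these networks has a decidable logic with an explicit finite axiomatization. Finally, we show that the logic of knowledge and time of the asynchronous message passing systems of Fagin, Halpern, Moses and Vardi is $\Pi^1_2$-complete for two or more processes. The complete axiomatization that has been sought for these systems therefore does not exist, even if effective infinitary rules are allowed.
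\end{abstract}

\section{Introduction}

The \emph{interpreted systems} model \cite{HM90,FHMV95} derives what agents know from the runs of the protocol they execute. A basic task is to find the laws of knowledge and time that hold in a given class of such systems. For classes defined by abstract properties, such as synchrony and perfect recall, this is well understood. Halpern and Vardi \cite{HV88,HV89} determined the complexity of 96 logics of this kind, the hardest of which are $\Pi^1_1$-complete. Halpern, van der Meyden and Vardi \cite{HMV04} axiomatized all the linear time logics among them that can be axiomatized.

A protocol designer, however, starts from a concrete means of communication, and this can validate further laws \cite{FHV92}. Lomuscio, van der Meyden and Ryan \cite{LMR00} studied \emph{homogeneous broadcast systems}, whose agents begin in independent states and communicate only by synchronous broadcast. They showed that the logic of knowledge of these systems is a decidable proper extension S5WD$_n$ of S5$_n$. They left open the logic of knowledge and time, and presented it as one case of a general problem: to axiomatize knowledge within specific communication models. An older case is that of the \emph{asynchronous message passing systems} of \cite{FHMV95}. These are known to require extra axioms, and their axiomatization is left open in \cite[Chapter~8]{FHMV95} and again in the conclusion of \cite{HMV04}.

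In this paper we settle both cases, and we solve the general problem for all strongly connected synchronous networks of reliable channels. A channel may have any set of writers and any audience that includes them, so point-to-point links, one-way links, multicast and broadcast are all covered. As an illustration, take three card players who can speak aloud, and compare two sets of house rules.
\begin{description}
\item[Any two players may whisper.] The valid formulae of knowledge and time are then just those valid in all synchronous systems with perfect recall. They form a decidable set with a finite axiomatization.
\item[Some two players may not whisper to each other.] The third player then hears all that passes between them. The valid formulae now form a $\Pi^1_1$-hard set, so they have no recursive axiomatization.
\end{description}
Our first main result, Theorem~\ref{thm:dichotomy}, says that every network behaves in one of these two ways, and that a cut condition decides which. Moreover, the logic of knowledge and time is axiomatizable exactly when the logic of knowledge alone is S5$_n$. Thus \emph{any} law of knowledge beyond S5$_n$ that is caused by the network makes the temporal logic unaxiomatizable. These extra laws are themselves well behaved: for each network we axiomatize them finitely and prove them decidable. The completeness and decidability of the logic of broadcast systems in \cite{LMR00} correspond to the case of a single channel.

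Our second main result, Theorem~\ref{thm:amp}, says that validity in asynchronous message passing systems is $\Pi^1_2$-complete, already for two processes and without a common knowledge operator. This logic is therefore strictly harder than all 96 logics of Halpern and Vardi. The difficulty in the proof is that a system may use messages to remove all concurrency, and the language cannot mention messages. We overcome it with a formula that forces a process to send, and hence not to receive, at each step.

We draw on several earlier ideas. Our cut condition is close to the connectivity conditions for private computation \cite{BGW88,FY95,BJLM06,Bei05}; in particular, 2-connected networks are known to allow every function to be computed privately against one curious party. Kane and Naumov \cite{KN13} and Naumov and Tao \cite{NT15} axiomatized knowledge in chains and graphs using a ``gateway'' axiom, to which our static axioms are related. Their observers are single channels, and their languages have no temporal operators. Knowledge under communication along a hypergraph is studied in \cite{AWZ09}. Independent dimensions are a familiar source of undecidability, in products of modal logics \cite{GKWZ03}, in logics that compare traces \cite{FKTZ21} and in logics of interleavings \cite{AP99}. Our use of sending adapts an observation of Chandy and Misra \cite{CM86}, that a process can lose knowledge about others only by sending.

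Section~\ref{sec:def} defines networks and bottlenecks, and Section~\ref{sec:frames} relates networks to two classes of Kripke frames. Section~\ref{sec:ax} contains the completeness theorems. Section~\ref{sec:dec} proves the lower bound for bottlenecks and derives the dichotomy. Section~\ref{sec:amp} treats asynchronous message passing, and Section~\ref{sec:conc} lists what remains open.

\section{Definitions}\label{sec:def}

Throughout, $A=\{1,\dots,n\}$ is a set of $n\geq 2$ agents.

\subsection{Interpreted systems}

The language $\KL$ is built from a countably infinite set of atoms $p$ by
\[\phi ::= p\mid\neg\phi\mid\phi\wedge\phi\mid K_i\phi\mid\nx\phi\mid\phi\until\phi\qquad(i\in A).\]
Its fragment without $\nx$ and $\until$ is $\Ln$. We write $L_i$ for $\neg K_i\neg$, and use $\ev$ and $\alw$ for ``eventually'' and ``always''. For a finite family of formulae $\alpha_d$, the formula $\one(\alpha)$ says that exactly one of them holds.

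A \emph{run} $r$ gives for each $m\in\nat$ a global state $r(m)$, which includes a local state $r_i(m)$ for each agent. Pairs $(r,m)$ are \emph{points}, and $(r,m)\sim_i(r',m')$ means $r_i(m)=r'_i(m')$. An \emph{interpreted system} $\cI=(\cR,\pi)$ is a set of runs with an interpretation $\pi$ of the atoms at its points. The formula $K_i\phi$ holds at a point if $\phi$ holds at all $\sim_i$-related points. The operators ``next'' and ``until'' are evaluated along the run as usual. A formula is \emph{valid} in a class of systems if it holds at all their points, and \emph{satisfiable} if it holds at some point.

A Boolean combination of formulae $K_i\psi$ is called \emph{$i$-local}. Its truth depends only on the local state of $i$. A \emph{frame} is a non-empty set of worlds with $n$ equivalence relations, on which $\Ln$ is interpreted in the standard way.

A system is \emph{synchronous with perfect recall} if $(r,m)\sim_i(r',m')$ implies that $m=m'$ and that $(r,k)\sim_i(r',k)$ for all $k\leq m$. The finite axiom system $\SPR$ of \cite{HMV04} consists of S5$_n$, the axioms and rules of linear temporal logic, and the schema $K_i\nx\phi\imp\nx K_i\phi$. We rely on two known results.

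\begin{theorem}[\cite{HV88,HV89,HMV04}]\label{thm:hmv}
The formulae of $\KL$ valid in all synchronous systems with perfect recall form a decidable set. They are exactly the theorems of $\SPR$.
\end{theorem}

\begin{theorem}[\cite{Har85}]\label{thm:harel}
The following \emph{recurring tiling problem} is $\Sigma^1_1$-complete. Given a finite set $D$, relations $\Hor,\Ver\subseteq D^2$ and $d_0\in D$, is there $\tau:\nat^2\to D$ such that $(\tau(k,l),\tau(k+1,l))\in\Hor$ and $(\tau(k,l),\tau(k,l+1))\in\Ver$ for all $k,l$, and $\tau(k,0)=d_0$ for infinitely many $k$?
\end{theorem}

\subsection{Networks}

\begin{definition}[Network]
A \emph{network} $\cN$ has a finite set $V\supseteq A$ of \emph{nodes} and a finite set of \emph{channels}. Each channel $e$ has an \emph{audience} $\aud(e)\subseteq V$, whose members \emph{hear} $e$, and a non-empty set of \emph{writers} contained in $\aud(e)$. We require the directed graph on $V$, with an arc from $u$ to $u'$ whenever $u$ writes a channel that $u'$ hears, to be strongly connected.
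\end{definition}

Nodes outside $A$ are called \emph{hidden}. They have no knowledge operator, and may model an environment or a relay.

An \emph{output} of a node is a choice of one message for each channel it writes. An \emph{observation} of a node lists, for each channel it hears, the message put there by each writer. A \emph{history} is a sequence $s_0o_1s_1\dots o_ms_m$ of private states and observations. The sets of messages and private states are arbitrary.

\begin{definition}[System over a network]
A \emph{protocol} gives each node a non-empty set of initial private states, a non-empty set of permitted outputs for each history, and a non-empty set of permitted next private states for each history and observation. In a run, each node starts in any one of its initial states. In every round all nodes simultaneously choose permitted outputs, make the resulting observations, and move to permitted private states. The global state is the tuple of all histories, and the local state of an agent is its own history. A \emph{system over $\cN$} consists of all the runs of a protocol, with an interpretation that depends only on the global state.
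\end{definition}

These systems are synchronous with perfect recall, and their initial states form a Cartesian product, as in \cite{LMR00}.

\begin{example}\label{eg:broadcast}
Let there be a single channel, written and heard by all agents and by one hidden node $0$. The systems over this network are the homogeneous broadcast systems of \cite{LMR00}. Here we extend their traces to infinite runs, assuming as usual that the environment always has an enabled action. Their external actions are our outputs, and the permitted next states are those produced by the internal actions enabled together with the chosen external action. Conversely, to put one of our protocols in their form, store the history in the private state, and take as internal actions the functions that select a permitted next state for each observation.
\end{example}

\subsection{Bottlenecks}

A channel \emph{crosses} a set $S\subseteq V$ if its audience meets both $S$ and $V\setminus S$. The \emph{monitors} of $S$ are the agents that hear every channel crossing $S$. We write $\mon(S)$ for this set. Note that $\mon(S)=\mon(V\setminus S)$ and $\mon(V)=A$.

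\begin{definition}[Bottleneck]\label{def:bottleneck}
A set $S\subseteq V$ is a \emph{bottleneck} if there are agents $a\in S$ and $b\notin S$ such that either
\begin{enumerate}
\item[(i)] some agent $c\notin\{a,b\}$ is a monitor of $S$, or
\item[(ii)] both $a$ and $b$ are monitors of $S$.
\end{enumerate}
\end{definition}

For the card players of the introduction, if all pairs may whisper then $\mon(\{i\})=\{i\}$ for each $i$, and there is no bottleneck. If players 1 and 3 may not whisper, then player 2 monitors $\{1\}$, which is a bottleneck.

\begin{lemma}\label{lem:mon}
If $S$ and $S'$ are disjoint and some monitor of $S$ lies in $S'$, then $\mon(S')\subseteq\mon(S)$.
\end{lemma}
\begin{proof}
A channel crossing $S$ is heard by a node of $S$ and by that monitor. So it crosses $S'$, and all monitors of $S'$ hear it.
\end{proof}

\section{Classes of frames corresponding to networks}\label{sec:frames}

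Fix a network $\cN$. We first find a property shared by the frames of all systems over $\cN$. We then describe a class of frames that protocols over $\cN$ can produce.

\subsection{Splicing frames}

The following is the usual cut-and-paste property of protocols. For broadcast it appears in \cite{LMR00}.

\begin{lemma}\label{lem:glue}
Let $r,r'$ be runs of a system over $\cN$ in which every channel crossing $S$ carries the same messages during the first $m$ rounds. Then there is a run whose histories at time $m$ are those of $r$ on $S$ and those of $r'$ outside $S$.
\end{lemma}
\begin{proof}
For $m$ rounds, let the nodes of $S$ make the choices they make in $r$, and let the others make those they make in $r'$. If each node has its intended history before a round, then its intended output is permitted. A channel then carries the messages of $r$ if its audience is inside $S$, those of $r'$ if its audience is outside $S$, and the common messages if it crosses $S$. So each node makes its intended observation and may enter its intended state. After round $m$ continue arbitrarily.
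\end{proof}

For $B\subseteq A$, two worlds of a frame are \emph{$B$-connected} if they are joined by a finite, possibly empty, chain of steps $\sim_i$ with $i\in B$.

\begin{definition}[Splicing frame]
An \emph{$S$-splice} of worlds $w,w'$ is a world $z$ with $z\sim_a w$ for all $a\in A\cap S$ and $z\sim_a w'$ for all $a\in A\setminus S$. A frame is \emph{splicing} if, for every $S\subseteq V$, any two $\mon(S)$-connected worlds have an $S$-splice.
\end{definition}

In a system over $\cN$, a step $\sim_i$ with $i\in\mon(S)$ preserves the time and the messages on all channels crossing $S$. So by Lemma~\ref{lem:glue} the points of the system form a splicing frame.

\begin{lemma}\label{lem:twostep}
Suppose that, for every $S$, worlds $w,w'$ have an $S$-splice whenever $w\sim_i w''\sim_j w'$ for some $w''$ and some $i,j\in\mon(S)$. Then the frame is splicing.
\end{lemma}
\begin{proof}
There is nothing to prove if $\mon(S)$ is empty. Otherwise, exchanging $S$ with its complement and $w$ with $w'$ if necessary, we may assume that some $i\in\mon(S)$ lies outside $S$. Use induction on the length of the chain from $w$ to $w'$. Let its last step be $w''\sim_j w'$, and let $z$ be an $S$-splice of $w,w''$. Then $z\sim_i w''\sim_j w'$. So $z,w'$ have an $S$-splice, and this is also an $S$-splice of $w,w'$.
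\end{proof}

\begin{lemma}\label{lem:star}
Let $S_1,\dots,S_k\subseteq V$ be pairwise disjoint. In a splicing frame, let $w_j$ be $\mon(S_j)$-connected to $w$ for each $j$. Then there is a world $z$ with $z\sim_a w_j$ for all $j$ and $a\in A\cap S_j$, and $z\sim_a w$ for all other agents. Any such $z$ is $\mon(S)$-connected to $w$ whenever $S$ is disjoint from all the $S_j$ and $\mon(S)\neq\emptyset$.
\end{lemma}
\begin{proof}
For the last claim, take $i\in\mon(S)$. If $i$ is in no $S_j$, then $z\sim_i w$. If $i\in S_j$, then $z\sim_i w_j$, and $\mon(S_j)\subseteq\mon(S)$ by Lemma~\ref{lem:mon}.

Existence follows by induction on $k$, starting from $z=w$. Let $z$ be as required for $S_1,\dots,S_{k-1}$. If $\mon(S_k)$ is empty, then $w_k=w$ and we keep $z$. Otherwise the last claim shows that $z$ is $\mon(S_k)$-connected to $w$, and hence to $w_k$. Take an $S_k$-splice of $w_k,z$.
\end{proof}

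\subsection{Join frames}

\begin{definition}[Join frame]
Suppose that each node $u$ has a set $X_u$ and, for each channel $e$ it hears, a function $\val_{e,u}$ on $X_u$. Let $J$ be the set of $x\in\prod_{u\in V}X_u$ such that $\val_{e,u}(x_u)=\val_{e,u'}(x_{u'})$ for all $e$ and all $u,u'\in\aud(e)$. If $J$ is non-empty, we call it a \emph{join frame}, with $x\sim_a y$ when $x_a=y_a$.
\end{definition}

Although the nodes start in independent states, they can test whether these states form a tuple of $J$. If the test succeeds, its success is common knowledge. Put $\ell=|V|$.

\begin{lemma}\label{lem:setup}
For each join frame $J$ there is a deterministic protocol for the first $\ell$ rounds, with sets of initial states $X_u$, that has the following property. For $x\in J$ and $y\in\prod_u X_u$, a node $u$ has the same history at time $\ell$ from $x$ as from $y$ if and only if $y\in J$ and $y_u=x_u$.
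\end{lemma}
\begin{proof}
Private states never change. In round 1, each node $u$ puts the value of $\val_{e,u}$ at its state on each channel $e$ it writes. It becomes alarmed if, on some channel it hears, a message differs from its own value for that channel. In later rounds, alarmed nodes write ``alarm'', other nodes write a blank, and a node that hears ``alarm'' becomes alarmed.

If the initial tuple is in $J$, no node is ever alarmed, and the history of each node is determined by its own initial state. Otherwise some member of some audience disagrees with a writer of that channel, and is alarmed after round 1. By strong connectivity, all nodes are alarmed at time $\ell$.
\end{proof}

Our join frames come from trees. Let $\cT$ be a rooted tree whose edges are labelled by agents. For $B\subseteq V$ and vertices $v,v'$, write $v\equiv_B v'$ if all labels on the path between them lie in $B$. Let $[v]_B$ be the class of $v$, and write $[v]_u$ for $[v]_{\{u\}}$. Define the join frame $J(\cT)$ by
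\[X_u=\{[v]_u\mid v\in\cT\},\qquad\val_{e,u}([v]_u)=[v]_{\aud(e)}.\]
Each vertex $v$ gives a world $\hat v=([v]_u)_{u\in V}$. Distinct vertices give distinct worlds, since $[v]_1\cap[v]_2=\{v\}$. There may be other worlds as well. A \emph{placement} of a world $x$ is a choice of a vertex $f(u)\in x_u$ for each node $u$.

\begin{lemma}\label{lem:edge}
Let $f$ be a placement of a world of $J(\cT)$. If $S$ is the set of nodes placed on one side of an edge labelled $i$, then $i\in\mon(S)$.
\end{lemma}
\begin{proof}
Let $e$ be heard by $u\in S$ and $u'\notin S$. The edge lies on the path from $f(u)$ to $f(u')$, and $f(u)\equiv_{\aud(e)}f(u')$. Hence $i\in\aud(e)$.
\end{proof}

\begin{lemma}\label{lem:centre}
If $\cN$ has no bottleneck, then for every $x\in J(\cT)$ exactly one vertex lies in $\bigcap_{a\in A}x_a$. We call it the \emph{centre} of $x$.
\end{lemma}
\begin{proof}
Uniqueness holds because $n\geq2$. The sets $x_a$ are subtrees, and finitely many pairwise intersecting subtrees have a common vertex. So it suffices to show that $x_a$ meets $x_b$ for $a\neq b$.

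Take a placement $f$ and follow the path from $f(a)$ to $f(b)$. By Lemma~\ref{lem:edge}, a label other than $a$ or $b$ would give a bottleneck of kind (i). Suppose that a $b$-edge comes before an $a$-edge. Let $S$ be the set of nodes placed on the $f(a)$ side of the former, and $S'$ the set placed on the $f(b)$ side of the latter. These sets are disjoint, with $a\in S$, $b\in S'$, $b\in\mon(S)$ and $a\in\mon(S')$. Lemma~\ref{lem:mon} gives $a\in\mon(S)$, so $S$ is a bottleneck of kind (ii). Hence the path consists of $a$-edges followed by $b$-edges, and it contains a vertex of $x_a\cap x_b$.
\end{proof}

\section{Axiomatization}\label{sec:ax}

\subsection{Knowledge}

Let $\SN$ be the normal modal logic that extends S5$_n$ by the axioms
\[
\bigwedge_{a\in A\cap S}K_ap_a\ \wedge\ L_iL_j\bigwedge_{a\in A\setminus S}K_ap_a
\ \imp\ L_k\bigwedge_{a\in A}p_a\tag{\textbf{Cut}}
\]
for all $S\subseteq V$, $i,j\in\mon(S)$ and $k\in A\cap S$. There are finitely many of these.

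We prove completeness by way of finite certificates, which will also give decidability. Fix $\phi\in\Ln$. A \emph{type} is a set $t$ of subformulae of $\phi$ that respects the truth tables of $\neg$ and $\wedge$, and contains $\psi$ whenever it contains $K_a\psi$. Let $t|a$ be the set of its members of the form $K_a\psi$.

\begin{definition}[Quasi-model]
An \emph{extended type} is a type $t$ together with a set $T_B$ of types for each non-empty $B\subseteq A$, subject to the following condition.
\begin{itemize}
\item[$(*)$] Let $S_1,\dots,S_k$, with $k\geq0$, be pairwise disjoint non-empty subsets of $S\subseteq V$, where $S$ and every $S_j$ have monitors. Let $t_j\in T_{\mon(S_j)}$ for each $j$. Then some $t'\in T_{\mon(S)}$ has $t'|a=t_j|a$ for all $j$ and $a\in A\cap S_j$, and $t'|a=t|a$ for all other agents.
\end{itemize}
Two extended types are \emph{$a$-compatible} if they agree on $t|a$ and on every $T_B$ with $a\in B$. A \emph{quasi-model} for $\phi$ is a set $Q$ of extended types such that $\phi$ is in the type of some member and, whenever a subformula $K_a\psi$ is absent from the type of a member, $\psi$ is absent from the type of some $a$-compatible member.
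\end{definition}

\begin{lemma}\label{lem:four}
For $\phi\in\Ln$ the following are equivalent:
\begin{enumerate}
\item $\phi$ is $\SN$-consistent;
\item $\phi$ is satisfiable on a splicing frame;
\item $\phi$ has a quasi-model;
\item $\phi$ is satisfiable in a system over $\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
(4) implies (1), because \textbf{Cut} is valid on splicing frames: an $S$-splice witnesses its conclusion.

For (1) to (2), we show that the canonical frame is splicing. Let $w\sim_i w''\sim_j w'$ with $i,j\in\mon(S)$. If $S$ contains no agent, $w'$ is an $S$-splice. Otherwise take $k\in A\cap S$ and put
\[\Gamma=\bigcup_{a\in A\cap S}\{\psi\mid K_a\psi\in w\}\ \cup\bigcup_{a\in A\setminus S}\{\psi\mid K_a\psi\in w'\}.\]
Given a finite subset of $\Gamma$, let $\psi_a$ be the conjunction of its members contributed by $a$. By \textbf{Cut}, $L_k\bigwedge_a\psi_a\in w$, so the subset is consistent. A maximal consistent extension of $\Gamma$ is an $S$-splice of $w,w'$. Now apply Lemma~\ref{lem:twostep}.

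For (2) to (3), give each world $w$ the type of the subformulae true at $w$, and let $T_B$ be the set of types of worlds $B$-connected to $w$. Condition $(*)$ follows from Lemma~\ref{lem:star}, whose last claim is applied to $V\setminus S$. Worlds related by $\sim_a$ receive $a$-compatible extended types, so these extended types form a quasi-model.

For (3) to (4), build a tree $\cT$ whose vertices are labelled by members of $Q$. Write $t(v)$ and $T_B(v)$ for the parts of the label of $v$. The type of the root contains $\phi$. For each agent $a$ and each member of $Q$ that is $a$-compatible with the label of $v$, there is an $a$-edge from $v$ to a child with that label.

We claim that for every $x\in J(\cT)$ there is a type $t_x$ such that
\begin{equation}\label{eq:type}
t_x|a=t(v)|a\qquad\text{for all $a\in A$ and $v\in x_a$.}
\end{equation}
The right side does not depend on the choice of $v\in x_a$. Take a placement $f$ of $x$, and let $S_v$ be the set of nodes placed at $v$ or at a descendant of $v$. Only finitely many $S_v$ are non-empty. Each has a monitor, by Lemma~\ref{lem:edge} or, at the root, because $S_v=V$. We show, working upwards through these vertices, that some type in $T_{\mon(S_v)}(v)$ has the part $t(f(a))|a$ for every agent $a\in S_v$.

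Let $v_1,\dots,v_k$ be the children of $v$ with $S_{v_j}\neq\emptyset$, and let $t_j\in T_{\mon(S_{v_j})}(v_j)$ be the types already found. The label of the edge from $v$ to $v_j$ is a monitor of $S_{v_j}$. So compatibility gives $t_j\in T_{\mon(S_{v_j})}(v)$. The remaining members of $S_v$ are placed at $v$ itself, so $(*)$ supplies the required type. At the root we obtain (\ref{eq:type}).

Choose such types $t_x$, taking $t_{\hat v}=t(v)$, and make an atom true at $x$ when it lies in $t_x$. By induction, a subformula is true at $x$ exactly when it lies in $t_x$. Indeed, if $K_a\psi\in t_x$, then by (\ref{eq:type}) every $y\sim_a x$ has $K_a\psi\in t_y$, and so $\psi\in t_y$. If $K_a\psi\notin t_x$, then any $v\in x_a$ has an $a$-edge to a child $v'$ with $\psi\notin t(v')$, and $\hat{v}'\sim_a x$.

Thus $\phi$ is satisfiable on $J(\cT)$. Run the protocol of Lemma~\ref{lem:setup} and continue it with blank messages. The points at time $\ell$ that start from tuples in $J(\cT)$ are closed under every $\sim_a$ and form a copy of $J(\cT)$. Transfer the interpretation to these points.
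\end{proof}

\begin{theorem}\label{thm:static}
For every network $\cN$, the logic $\SN$ is sound and complete for $\Ln$ with respect to the systems over $\cN$.
\end{theorem}
\begin{proof}
This is the equivalence of (1) and (4) in Lemma~\ref{lem:four}.
\end{proof}

For the network of Example~\ref{eg:broadcast}, $\SN$ is therefore the logic S5WD$_n$ of \cite{LMR00}.

\subsection{Knowledge and time}

A network without a bottleneck can simulate every synchronous system with perfect recall. Since the language contains $\nx$, each step must be simulated in exactly one round, however far apart the agents are. We achieve this by fixing a whole run in advance, in encrypted form. Each agent holds a one-time pad, and a neighbour releases the matching ciphertext one round at a time.

\begin{theorem}\label{thm:sim}
If $\cN$ has no bottleneck, then $\SPR$ is sound and complete for $\KL$ with respect to the systems over $\cN$.
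\end{theorem}
\begin{proof}
By Theorem~\ref{thm:hmv}, it suffices to take a formula true at a point $(r^0,m_0)$ of a synchronous system $\cI=(\cR,\pi)$ with perfect recall, and to satisfy it over $\cN$.

\emph{The tree.} Let $Z$ be the free abelian group on the local states of $\cI$. Let $\Omega$ be the set of pairs $(r,c)$ with $r\in\cR$ and $c=(c_a)_{a\in A}$, where $c_a:\nat\to Z$. The \emph{key} of $a$ in $(r,c)$ is the sequence $c_a-r_a$. Write $(r,c)\approx_a(r',c')$ if $a$ has the same key in both pairs and $c_b=c'_b$ for all $b\neq a$.

Build a tree $\cT$ with vertices labelled in $\Omega$. The root has label $(r^0,0)$. A vertex with label $\omega$ has, for each $a$ and each $\omega'\approx_a\omega$, an $a$-edge to a child with label $\omega'$. Note that $c_a$ can change only along $a$-edges. For $x\in J(\cT)$, let $(r^x,c^x)$ be the label of the centre of $x$, given by Lemma~\ref{lem:centre}.

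\emph{The protocol.} For each agent $a$, choose an agent $b\neq a$ and a shortest directed path $b=u_0,\dots,u_k=a$ in the network. Let $e_j$ be a channel written by $u_{j-1}$ and heard by $u_j$. Call $u_{k-1}$ the \emph{helper} of $a$. As the path is shortest, none of $u_0,\dots,u_{k-1}$ is $a$, and $a$ hears none of $e_1,\dots,e_{k-1}$.

It follows that $c_a$ is constant on each class in $X_{u_j}$ for $j<k$, and on each $\equiv_{\aud(e_j)}$-class for $0<j<k$. If $x\in J(\cT)$, then $x_{u_{j-1}}$ and $x_{u_j}$ lie in a single $\equiv_{\aud(e_j)}$-class, and $x_{u_0}$ contains the centre. So the value of $c_a$ on $x_{u_{k-1}}$ is $c^x_a$.

For $\ell$ rounds, run the protocol of Lemma~\ref{lem:setup} for $J(\cT)$. In round $\ell+1+m$, the helper of each agent $a$ reads $c_a(m)$ off its own initial state and writes it, tagged with $a$, on the channel $e_k$ chosen for $a$. A node with several values to put on one channel writes their list. All other messages are blank, and private states stay fixed. Let $\rho^x$ be the unique run starting from $x$. For $x\in J(\cT)$, interpret the atoms at $\rho^x(\ell+1+m)$ as $\pi$ does at $(r^x,m)$. Interpret them arbitrarily at all other global states.

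\emph{What the agents know.} Let $x\in J(\cT)$. After round $\ell$, agent $a$ hears the successive values of $c^x_a$. Any other values it hears belong to sequences $c^x_b$ with $b\neq a$, and these are determined by $x_a$. Its key is also determined by $x_a$. Given the key, the values $c^x_a(0),\dots,c^x_a(m)$ carry the same information as $r^x_a(0),\dots,r^x_a(m)$. So Lemma~\ref{lem:setup} and perfect recall in $\cI$ give, for every initial tuple $y$,
\begin{equation}\label{eq:view}
(\rho^x,\ell+1+m)\sim_a(\rho^y,\ell+1+m)
\quad\text{iff}\quad y\in J(\cT),\ y_a=x_a\text{ and }r^y_a(m)=r^x_a(m).
\end{equation}

Now let $r'\in\cR$ be any run with $r'_a(m)=r^x_a(m)$. Put $c'_a=c^x_a-r^x_a+r'_a$, and $c'_b=c^x_b$ for $b\neq a$. Then $(r',c')\approx_a(r^x,c^x)$, so the centre of $x$ has an $a$-edge to a child $v$ with label $(r',c')$. The world $y=\hat v$ has $y_a=x_a$ and $r^y=r'$. Thus, as $y$ ranges over the tuples satisfying (\ref{eq:view}), the point $(r^y,m)$ ranges over exactly the $\sim_a$-class of $(r^x,m)$.

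By induction on $\psi\in\KL$, it follows that $\psi$ holds at $(\rho^x,\ell+1+m)$ if and only if it holds at $(r^x,m)$, for all $x\in J(\cT)$ and all $m$. The case of $K_a$ was just established, and the other cases are immediate. Taking for $x$ the world given by the root completes the proof.
\end{proof}

\section{Decidability}\label{sec:dec}

\begin{theorem}
For every network $\cN$, the logic $\SN$ is decidable.
\end{theorem}
\begin{proof}
A formula has finitely many extended types, and they can be listed effectively. By Lemma~\ref{lem:four}, it suffices to test whether some set of them is a quasi-model.
\end{proof}

With temporal operators, one bottleneck destroys decidability. Communication may at any moment eliminate runs that were considered possible, so we cannot rely on a fixed product of runs that lasts for ever. We use instead fresh witnesses at each time, and write one diagonal of a tiling on the \emph{past} of each witness.

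\begin{theorem}\label{thm:hard}
If $\cN$ has a bottleneck, then validity for $\KL$ in the systems over $\cN$ is $\Pi^1_1$-hard.
\end{theorem}
\begin{proof}
Let $S,a,b$ be as in Definition~\ref{def:bottleneck}. In case (i), let $\approx$ be $\sim_c$ and let $\Box$ be $K_c$. In case (ii), let $\approx$ relate points with the same time and the same messages so far on all channels crossing $S$, and let $\Box$ be $K_aK_b$. In both cases, by Lemma~\ref{lem:glue}:
\begin{itemize}
\item[(a)] $\approx$ is an equivalence relation that relates only points with the same time, and $(r,m)\approx(r',m)$ implies $(r,k)\approx(r',k)$ for $k\leq m$;
\item[(b)] if $(r,m)\approx(r',m)$, then some point in the same $\approx$-class has the $a$-history of $(r,m)$ and the $b$-history of $(r',m)$.
\end{itemize}
Moreover, $\Box$ quantifies over exactly the $\approx$-class of the current point. In case (ii), this follows from (b) and the fact that $\approx$ contains $\sim_a$ and $\sim_b$. Write $\Diamond$ for $\neg\Box\neg$.

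Take an instance $(D,\Hor,\Ver,d_0)$ of the recurring tiling problem. Let $\alpha_d$, for $d\in D$, and $\varepsilon$ be formulae of the form $K_ap$. Let $\beta_d$, $\eta$ and $\eta'$ be formulae of the form $K_bp$. All the atoms used are distinct. Put
\[\match=\bigvee_{(d,d')\in\Ver}(\beta_d\wedge\alpha_{d'})\ \wedge\bigvee_{(d,d')\in\Hor}(\beta_d\wedge\nx\alpha_{d'}).\]
Let $\phi$ be the conjunction of
\begin{align}
&\alw\Diamond\varepsilon\ \wedge\ \alw\nx\Diamond\eta'\ \wedge\ \alw\ev\Diamond(\varepsilon\wedge\alpha_{d_0}),\label{eq:s1}\\
&\Box\alw\big(\one(\alpha)\wedge\one(\beta)\wedge(\nx\eta'\imp\eta)\big),\label{eq:s2}\\
&\Box\alw\big(\ev(\varepsilon\wedge\eta)\imp\textstyle\bigwedge_d(\alpha_d\biimp\beta_d)\big),\label{eq:s3}\\
&\Box\alw\big(\nx\ev(\varepsilon\wedge\eta')\imp\match\big).\label{eq:s4}
\end{align}
We show that $\phi$ is satisfiable over $\cN$ if and only if a recurring tiling exists.

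Suppose that $\phi$ holds at a point of a run $r$, and count time from that point. By (\ref{eq:s1}), for each $m$ we can choose runs $x_m,y_m$ such that $(x_m,m)\approx(r,m)$ satisfies $\varepsilon$, and $(y_m,m+1)\approx(r,m+1)$ satisfies $\eta'$. We can also arrange that $(x_m,m)$ satisfies $\alpha_{d_0}$ for infinitely many $m$. By (a), conditions (\ref{eq:s2})--(\ref{eq:s4}) apply to every run that has a point $\approx$-related to some $(r,m)$ with $m\geq0$. For $k\leq m$, let $\tau(k,m-k)$ be the unique $d$ such that $\alpha_d$ holds at $(x_m,k)$.

By (a) we have $(x_m,m)\approx(y_m,m)$, and by (\ref{eq:s2}) the second point satisfies $\eta$. Apply (b) to this pair. Up to time $m$, the resulting run agrees with $x_m$ on $a$-local formulae and with $y_m$ on $b$-local formulae. In particular it satisfies $\varepsilon\wedge\eta$ at time $m$. So (\ref{eq:s3}) shows that $\beta_{\tau(k,m-k)}$ holds at $(y_m,k)$ for all $k\leq m$.

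Next apply (b) to $(x_{m+1},m+1)$ and $(y_m,m+1)$. The resulting run satisfies $\varepsilon\wedge\eta'$ at time $m+1$. By (\ref{eq:s4}), it satisfies $\match$ at each time $k\leq m$. This says that
\[(\tau(k,m-k),\tau(k,m-k+1))\in\Ver,\qquad(\tau(k,m-k),\tau(k+1,m-k))\in\Hor.\]
Finally, $\tau(m,0)=d_0$ for infinitely many $m$. So $\tau$ is a recurring tiling.

Conversely, let $\tau$ be a recurring tiling. Take the protocol in which all messages are blank and private states never change. Agent $a$ starts in any state $s\in\nat$, agent $b$ in any state $s'\in\nat$, and every other node has one initial state. At time $k$, make the atoms of $\varepsilon$, $\eta$ and $\eta'$ true when $k=s$, $k=s'$ and $k=s'+1$ respectively. Make the atom of $\alpha_d$ true just for $d=\tau(k,s-k)$, or just for $d=d_0$ if $k>s$. Treat $\beta_d$ in the same way, using $s'$.

Each of these formulae is equivalent to its atom, and any two points with the same time are $\approx$-related. So (\ref{eq:s1}) and (\ref{eq:s2}) hold at time 0. The antecedent in (\ref{eq:s3}) holds at time $k$ only if $k\leq s=s'$, and that in (\ref{eq:s4}) only if $k\leq s'=s-1$. In both cases the consequent holds. Hence $\phi$ is satisfiable, and Theorem~\ref{thm:harel} gives the result.
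\end{proof}

We can now state the classification.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
For every network $\cN$ the following are equivalent:
\begin{enumerate}
\item $\cN$ has no bottleneck;
\item the formulae of $\Ln$ valid over $\cN$ are just the theorems of S5$_n$;
\item the formulae of $\KL$ valid over $\cN$ are just the theorems of $\SPR$;
\item the set of formulae of $\KL$ valid over $\cN$ is decidable;
\item that set is recursively enumerable.
\end{enumerate}
When these conditions fail, that set is $\Pi^1_1$-hard.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:hmv}, \ref{thm:sim} and~\ref{thm:hard} give the equivalence of (1), (3), (4) and (5), and the last sentence. Any model of S5$_n$ yields a synchronous system with perfect recall that has one run for each world $w$, with local states $(m,[w]_{\sim_i})$. So (3) implies (2).

If there is a bottleneck $S$, consider $L_cK_ap\wedge L_cK_b\neg p$ in case (i), and $L_bK_ap\wedge L_aK_b\neg p$ in case (ii). This formula has an S5$_n$ model with three worlds. It has no model on a splicing frame, because an $S$-splice of its two witnesses would satisfy both $p$ and $\neg p$. So (2) implies (1).
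\end{proof}

\begin{corollary}
For every $n\geq2$, the logic of knowledge and time of homogeneous broadcast systems is $\Pi^1_1$-hard, and so has no recursive axiomatization.
\end{corollary}
\begin{proof}
In Example~\ref{eg:broadcast} all agents monitor $\{1\}$, so this set is a bottleneck.
\end{proof}

\begin{corollary}
Let the agents be the vertices of a connected graph, with a two-way channel for each edge and no hidden nodes. The logic of knowledge and time is recursively axiomatizable if and only if the graph is 2-connected, that is, $n\geq3$ and there is no cut vertex.
\end{corollary}
\begin{proof}
A bottleneck of kind (i) exists exactly when there is a cut vertex, and one of kind (ii) exactly when there is a bridge. If $n=2$ there is a bridge, and if $n\geq3$ a bridge yields a cut vertex.
\end{proof}

\section{Asynchronous message passing systems}\label{sec:amp}

We now drop the global clock and the guarantee of delivery. Section~\ref{sec:ampdef} recalls the model and shows how a formula can force a send. Section~\ref{sec:ampmain} determines the complexity of validity. Section~\ref{sec:amplocal} shows that, for three or more agents, the failure of axiomatizability does not depend on how the atoms are interpreted.

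\subsection{Histories and events}\label{sec:ampdef}

We follow \cite[Section~4.4]{FHMV95}. An \emph{event} of agent $i$ is an internal action, the sending of a message $\mu$ to an agent $j$, or the receipt of a message $\mu$ from an agent $j$. The sending of $\mu$ by $i$ to $j$ \emph{matches} the receipt of $\mu$ by $j$ from $i$. In this section a \emph{history} is an initial state followed by a finite sequence of distinct events.

\begin{definition}[A.m.p.\ system]
Let $\cH_1,\dots,\cH_n$ be non-empty sets of histories, closed under non-empty prefixes. The set $\cR(\cH_1,\dots,\cH_n)$ consists of all runs $r$, with global states in $\cH_1\times\dots\times\cH_n$, such that
\begin{enumerate}
\item $r_i(0)$ contains no event;
\item $r_i(m+1)$ is $r_i(m)$ or extends it by one event;
\item every receipt in $r(m)$ has a matching send in $r(m)$.
\end{enumerate}
An \emph{asynchronous message passing (a.m.p.) system} is such a set of runs, with an interpretation that depends only on the global state.
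\end{definition}

A finite sequence of global states that satisfies these conditions extends to a run, by repeating its last state. A global state is \emph{reachable} if it occurs in a run.

\begin{lemma}\label{lem:delete}
Let $g$ be reachable, and suppose that the last event of agent $i$ in $g$ is not a send with a matching receipt in $g$. Then deleting that event gives a reachable state.
\end{lemma}
\begin{proof}
Take a run up to $g$ and stop agent $i$ just before that event. Every receipt still has its send.
\end{proof}

Take atoms $p_i,w_i$, and put $P_i=K_ip_i$ and $\step_i=(P_i\biimp\neg\nx P_i)$. If $\step_i$ holds, agent $i$ performs an event in the next round. For an $i$-local formula $\chi$, put
\[\emit_i(\chi)=L_i\big(\step_i\wedge\nx(\chi\wedge L_iw_i)\big)\ \wedge\ K_i(\step_i\imp\nx\neg w_i).\]

\begin{lemma}\label{lem:emit}
Suppose that $\emit_i(\chi)$ holds at a point where $i$ has history $h$. Then there is a \emph{send} event $e$ such that $he\in\cH_i$, the formula $\chi$ holds at $he$, and $P_i$ has different values at $h$ and $he$.
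\end{lemma}
\begin{proof}
The first conjunct gives an event $e$ with the three stated properties, and a reachable state $g$ with $g_i=he$ at which $w_i$ is true. Suppose $e$ is not a send. By Lemma~\ref{lem:delete}, deleting it from $g$ gives a reachable state $g'$. So some run passes from $g'$ to $g$ in one round. At $g'$ in this run, $i$ has history $h$ and $\step_i\wedge\nx w_i$ holds. This contradicts the second conjunct.
\end{proof}

\subsection{The complexity of validity}\label{sec:ampmain}

Sends can be interleaved freely. So Lemma~\ref{lem:emit} lets us force the product of a binary tree of histories of agent 1 with an infinite sequence of histories of agent 2. We first state a tiling problem for this product.

An instance of the \emph{branching tiling problem} consists of a finite set $D$, a tile $d_0$, relations $\Hor,\Ver_0,\Ver_1\subseteq D^2$, and a set $\Sig\subseteq D$ that contains both or neither of any two $\Hor$-related tiles. A \emph{solution} is a map $\tau:\{0,1\}^*\times\nat\to D$ such that
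\begin{itemize}
\item $\tau(\epsilon,0)=d_0$, where $\epsilon$ is the empty string;
\item $(\tau(y,j),\tau(y,j+1))\in\Hor$ and $(\tau(y,j),\tau(yb,j))\in\Ver_b$ for all $y,j$ and $b\in\{0,1\}$;
\item each infinite binary sequence has only finitely many prefixes $y$ with $\tau(y,0)\in\Sig$.
\end{itemize}
The next lemma puts into this form a known fact about nondeterministic machines on infinite inputs \cite{CC89}.

\begin{lemma}\label{lem:branch}
The existence of a solution is a $\Sigma^1_2$-hard problem.
\end{lemma}
\begin{proof}
By the normal form theorem \cite{Rog67}, every $\Sigma^1_2$ set has the form
\[W=\{z\mid\exists X\in\{0,1\}^\nat\ \forall f\in\nat^\nat\ \exists k\ R(z,X|k,f|k)\},\]
where $R$ is recursive and $|k$ denotes the prefix of length $k$. Given $z$, construct a nondeterministic Turing machine that acts as follows on an infinite input $X$. For $k=0,1,\dots$ it tests $R(z,X|k,f|k)$. If this holds, it idles for ever. Otherwise it passes through a special \emph{signal} state and guesses $f(k)$ in unary. A guess that never ends produces no further signals. Thus $z\in W$ if and only if, on some input, every computation signals only finitely often.

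We may assume that the machine has one tape, initially $\triangleright X$, that it starts in state $q_0$ on $\triangleright$, and that it never moves off the left end. We may also assume that its choices are given by two total transition functions $\delta_0,\delta_1$, with moves $\pm1$.

A tile is a tuple $(q,s,\gamma,o,\iota)$. Here $q$ is the state, $s$ the scanned symbol, and $\gamma$ the symbol in the cell. The offset $o\in\{-2,\dots,2\}$ is the position of the cell relative to the head, truncated at $\pm2$. The bit $\iota$ marks the initial configuration. We require $\gamma=s$ when $o=0$. Let $d_0=(q_0,\triangleright,\triangleright,0,1)$, and let $\Sig$ consist of the tiles with the signal state. A tile is related to $(q',s',\gamma',o',\iota')$
\begin{itemize}
\item by $\Hor$ if $(q',s',\iota')=(q,s,\iota)$, either $o'=o+1$ or $o'=o=\pm2$, and $\gamma'\in\{0,1\}$ when $\iota=1$;
\item by $\Ver_b$ if $\iota'=0$ and $\delta_b(q,s)=(q',s^*,\Delta)$, where $o'=0$ exactly when $o=\Delta$, and $\gamma'$ is $s^*$ if $o=0$ and $\gamma$ otherwise.
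\end{itemize}
The first two conditions on a solution force row $\epsilon$ to describe the initial configuration on some input. If row $y$ describes a configuration, then $\Ver_b$ fixes the state, the tape and the head position of row $yb$ to be those of its $\delta_b$-successor, and $\Hor$ fixes the remaining entries. Conversely, the computation tree on any input satisfies these two conditions. The third condition says that every computation signals only finitely often.
\end{proof}

\begin{theorem}\label{thm:amp}
For every $n\geq2$, the set of formulae of $\KL$ valid in all a.m.p.\ systems is $\Pi^1_2$-complete.
\end{theorem}
\begin{proof}
We show that satisfiability is $\Sigma^1_2$-complete. Take an instance of the branching tiling problem, and new atoms $q,q_1,q_2$ and $t_d$ for $d\in D$. Put
\[M_i=K_iq_i,\qquad M=M_1\wedge M_2,\qquad B_1=K_1q,\qquad B_0=\neg K_1q.\]
Let $\theta$ be the conjunction of the following formulae, for $b=0,1$:
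\begin{align}
&M_1\imp\emit_1(M_1\wedge B_b),\qquad M_2\imp\emit_2(M_2),\label{eq:a1}\\
&M\imp\one(t),\label{eq:a2}\\
&M\wedge\nx M\wedge\step_2\wedge\neg\step_1\imp\textstyle\bigvee_{(d,d')\in\Hor}(t_d\wedge\nx t_{d'}),\label{eq:a3}\\
&M\wedge\nx(M\wedge B_b)\wedge\step_1\wedge\neg\step_2\imp\textstyle\bigvee_{(d,d')\in\Ver_b}(t_d\wedge\nx t_{d'}).\label{eq:a4}
\end{align}
We claim that the instance has a solution if and only if the following formula is satisfiable:
\[\phi=M\wedge t_{d_0}\wedge K_1\Big(\alw\theta\wedge\neg\alw\ev\big(M\wedge\step_1\wedge\textstyle\bigvee_{d\in\Sig}t_d\big)\Big).\]

\emph{From a model to a solution.} Let $\phi$ hold at $(r,m_0)$. Call a run a \emph{continuation} if it agrees with $r$ up to time $m_0$. The formula under $K_1$ holds at time $m_0$ of every continuation.

We define histories $h_y\in\cH_1$ satisfying $M_1$, and $h'_j\in\cH_2$ satisfying $M_2$. They extend $h_\epsilon=r_1(m_0)$ and $h'_0=r_2(m_0)$ by sends only. Suppose $h_y$ is defined. Some continuation reaches it, by letting agent 1 perform these sends while the others wait. So (\ref{eq:a1}) and Lemma~\ref{lem:emit} give, for each $b$, an extension $h_{yb}$ by one send that satisfies $M_1\wedge B_b$ and changes $P_1$. In the same way we obtain $h'_{j+1}$ from $h'_j$, by one send that changes $P_2$.

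Let $g(y,j)$ be $r(m_0)$ with its first two components replaced by $h_y$ and $h'_j$. No receipts have been added. So every path from $(\epsilon,0)$ that at each step extends $y$ by a bit or increases $j$ by one gives a continuation. Along it $M$ always holds, and for $i=1,2$ the formula $\step_i$ holds exactly when agent $i$ moves. By (\ref{eq:a2}), there is a unique $d$ with $t_d$ true at $g(y,j)$; call it $\tau(y,j)$. Then $\tau(\epsilon,0)=d_0$, and (\ref{eq:a3}) and (\ref{eq:a4}) give the matching conditions. Each infinite binary sequence gives a continuation in which only agent 1 moves. The last conjunct under $K_1$ shows that this continuation meets $\Sig$ only finitely often. So $\tau$ is a solution.

\emph{From a solution to a model.} Let $\tau$ be a solution. Every agent has one initial state, and agents other than 1 and 2 have no events. Agent 1 has a \emph{main} history for each binary string $y$, in which it sends the non-empty prefixes of $y$ to agent 2, in order. Agent 2 has a main history for each $j\in\nat$, in which it sends $1,\dots,j$ to agent 1. We name these histories $y$ and $j$. Each of the two agents also has two \emph{side} histories for every message $\mu$ that the other can send. The short one consists of the receipt of $\mu$ alone. The long one consists of that receipt followed by an internal action.

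Make $p_i$ true when $i$ has performed an odd number of events, $q_i$ true when its history is main, and $q$ true when agent 1 has a main history ending in 1. Make $t_d$ true just at the pairs $(y,j)$ of main histories with $\tau(y,j)=d$. Make $w_i$ true just when $i$ has a main history whose last event sends some $\mu$, and the other agent has the long side history for this same $\mu$.

Then $\step_i$ holds exactly when $i$ performs an event. Consider a round that ends in a state satisfying $w_i$. The other agent had received $\mu$ before this round, so $i$ had already sent it, and $i$ does not move in this round. Thus $\step_i\imp\nx\neg w_i$ holds at every point. Also, $L_iw_i$ holds at every main history of $i$ that contains an event, since the other agent may wait, receive the last message, and perform its internal action. As every main history can be extended by each of its next sends, (\ref{eq:a1}) holds at every point. So do (\ref{eq:a2})--(\ref{eq:a4}), because $\tau$ is a solution.

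Suppose that $M\wedge\step_1\wedge\bigvee_{d\in\Sig}t_d$ held infinitely often in some run. Then agent 1 would follow an infinite binary sequence, with infinitely many prefixes $y$ whose row meets $\Sig$. Membership in $\Sig$ is constant along a row, so this contradicts the choice of $\tau$. Hence $\phi$ holds at time 0. This proves the claim, and hardness follows from Lemma~\ref{lem:branch}.

\emph{The upper bound.} Let any formula $\phi$ hold at a point of a run $r$ of an a.m.p.\ system with runs $\cR$. Choose a countable set $\cR_0\subseteq\cR$ that contains $r$ and is closed under witnesses, in the following sense. If a subformula $K_i\psi$ is false at an $i$-history $h$ occurring in $\cR_0$, then $\psi$ is false at some point of $\cR_0$ with $i$-history $h$. Let $\cH'_i$ be the set of $i$-histories occurring in $\cR_0$. These sets are countable and closed under non-empty prefixes, and
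\[\cR_0\subseteq\cR(\cH'_1,\dots,\cH'_n)\subseteq\cR.\]
By induction, subformulae of $\phi$ keep their truth values when we pass to the middle system.

Consider therefore a subset of $\nat$ that codes countable sets $\cH'_i$, an interpretation, a countable set $\cR_0$ of their runs, and a declared truth value for each subformula $K_i\psi$ at each $i$-history. Using the declared values, we can evaluate any subformula along any run, and the result is arithmetical in the code and the run. Then $\phi$ is satisfiable if and only if there is a code such that
\begin{itemize}
\item $\phi$ evaluates to true at some point of $\cR_0$;
\item if $K_i\psi$ is declared false at $h$, then $\psi$ evaluates to false at some point of $\cR_0$ with $i$-history $h$;
\item in every run, $\psi$ evaluates to true wherever $K_i\psi$ is declared true.
\end{itemize}
Necessity was just shown. For sufficiency, the last two conditions imply by induction that the declared values are correct at all points. The last condition is $\Pi^1_1$ and the others are arithmetical, so satisfiability is $\Sigma^1_2$.
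\end{proof}

Call a proof system \emph{effective} if its axioms and rule instances can be listed recursively, where each instance may have an infinite set of premises, given by a recursive enumeration.

\begin{corollary}
For $n\geq2$, no effective proof system, finitary or infinitary, is sound and complete for $\KL$ with respect to a.m.p.\ systems.
\end{corollary}
\begin{proof}
A formula is a theorem exactly when it belongs to every set that contains the axioms and is closed under the rules. So the theorems form a $\Pi^1_1$ set, and no such set is $\Pi^1_2$-complete.
\end{proof}

\subsection{Other conventions for the atoms}\label{sec:amplocal}

Lemma~\ref{lem:emit} uses the convention of \cite{FHMV95} that atoms are interpreted on global states. In \cite{HV89,HMV04} an atom may depend on the whole point. At the other extreme, call an interpretation \emph{local} if each atom depends on the history of a single agent. For three or more agents, neither choice restores axiomatizability.

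\begin{theorem}\label{thm:local}
Let $n\geq3$. Take any class of interpreted systems whose sets of runs have the form $\cR(\cH_1,\dots,\cH_n)$, and which includes all such systems with local interpretations. Validity for $\KL$ in this class is $\Pi^1_1$-hard.
\end{theorem}
\begin{proof}
We make agents 1 and 2 spend all their events on each other, so that agent 3 runs independently of them. Take an instance of the recurring tiling problem and a new symbol $\#$. For $d\in D\cup\{\#\}$, let $\alpha_d$ have the form $K_1p$, and let $\beta_d$ and $\zeta$ have the form $K_3p$, all with distinct new atoms. Define $\match$ as in Theorem~\ref{thm:hard}, and put
\[\sigma=(P_1\biimp P_2),\qquad\lambda=\alw\big(\step_1\wedge(\step_3\biimp(\alpha_\#\vee\neg\beta_\#))\big).\]
Let $\phi$ be the conjunction of
\begin{align}
&\alw\big(\step_1\wedge\step_2\wedge\step_3\wedge\nx(K_1\sigma\vee K_2\sigma)\big),\label{eq:l1}\\
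&\alw\big(\one(\alpha)\wedge\one(\beta)\wedge(\beta_\#\imp\nx\neg\beta_\#)\wedge\textstyle\bigwedge_d(\alpha_d\biimp\nx\nx\beta_d)\big),\label{eq:l2}\\
&\zeta\wedge\beta_\#\wedge\nx\nx\beta_\#\wedge\alw\ev(\beta_{d_0}\wedge\nx\beta_\#),\label{eq:l3}\\
&K_1\Big(\zeta\wedge\lambda\imp\alw\big((\neg\beta_\#\imp\match)\wedge(\beta_\#\wedge\neg\alpha_\#\imp\nx\alpha_\#)\big)\Big).\label{eq:l4}
\end{align}

Suppose that $\phi$ holds at $(r,m_0)$. We first show that in each later round the events of agents 1 and 2 match each other. Say $K_2\sigma$ holds after the round; the other case is symmetric. Suppose that the event $e$ of agent 1 is not a send received by agent 2 in this round. If $e$ has a matching receipt so far, then this is the last event of some agent other than 1 and 2, and we delete it. We then delete $e$. By Lemma~\ref{lem:delete} the resulting state is reachable. It has the same history for agent 2 and the opposite value of $P_1$, which contradicts $K_2\sigma$.

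Let $g(k,l)$ take the histories of agents 1 and 2 from $r(m_0+k)$, and the other histories from $r(m_0+l)$. After time $m_0$, agents 1 and 2 send only to each other, and receive only what the other sends in the same round. So every receipt in $g(k,l)$ has its send there. Hence every path from $(0,0)$ that increases each coordinate by 0 or 1 at each step gives a run that agrees with $r$ up to time $m_0$.

By (\ref{eq:l2}) and (\ref{eq:l3}), the $\beta_d$ spell a word $\#C_0\#C_1\#\cdots$ along $r$, and the $\alpha_d$ spell $\#C_1\#C_2\#\cdots$. Here the $C_m$ are non-empty words over $D$, the length of $C_0$ is 1, and infinitely many $C_m$ end in $d_0$. Take the path that always increases $k$, and increases $l$ except when $\beta_\#\wedge\neg\alpha_\#$ holds. Its run satisfies $\zeta\wedge\lambda$ at time $m_0$, so (\ref{eq:l4}) applies to it.

Suppose that this path is at the symbols $\#$ before $C_m$ and $C_{m+1}$, as it is initially for $m=0$. It then reads the two blocks in step. Numbering letters from 0, the formula $\match$ gives
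\[(C_m[j],C_{m+1}[j])\in\Ver,\qquad(C_m[j],C_{m+1}[j+1])\in\Hor\]
for each position $j$ of $C_m$. The last part of (\ref{eq:l4}) then shows that $C_{m+1}$ is exactly one letter longer than $C_m$, and the path arrives at the next pair of symbols $\#$. By induction $C_m$ has length $m+1$, and $\tau(j,m-j)=C_m[j]$ is a recurring tiling.

Conversely, given a recurring tiling, define the two words from it in this way. The histories of each agent are the prefixes of a single sequence. For odd $k$, the $k$th events of agents 1 and 2 are the sending of $k$ by 1 and its receipt by 2. For even $k$ the roles are exchanged. Agent 3 performs infinitely many internal actions, and any other agents do nothing. Let $p_i$ give the parity of the number of events of $i$. Let the $\alpha_d$ and $\beta_d$ give the letters of the two words at the positions counted by the events of agents 1 and 3. Let $\zeta$ say that agent 3 has performed no event. This interpretation is local.

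Take the run in which agents 1, 2 and 3 move in every round. After round $k$, the agent that has just received $k$ knows that its partner has performed exactly $k$ events. So (\ref{eq:l1}) holds at time 0, and clearly so do (\ref{eq:l2}) and (\ref{eq:l3}). At a point where agent 1 has no events and $\zeta\wedge\lambda$ holds, the two positions follow the path described above. So (\ref{eq:l4}) holds too.
\end{proof}

\section{Conclusions and further work}\label{sec:conc}

We have classified the logics of all strongly connected synchronous networks of reliable channels. The logic of knowledge is always decidable and finitely axiomatizable. The logic of knowledge and time is axiomatizable exactly when the network adds nothing to S5$_n$, and it is then the general logic of synchronous perfect recall. Broadcast lies on the negative side of this division. Asynchronous message passing has a $\Pi^1_2$-complete logic, which is beyond the reach of effective infinitary systems as well.

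Several questions remain. For a network with a bottleneck we have proved $\Pi^1_1$-hardness but have not found the exact complexity. Our completeness proofs use strong connectivity and reliable delivery, so networks that lack either property are still to be classified. For asynchronous systems with two agents, we have not settled the cases where the atoms are local or are interpreted on points.

Finally, both asynchronous lower bounds use the operator $\nx$, together with the convention that an agent performs at most one event in a round. Without $\nx$, our formulae cannot exclude invisible exchanges of messages between visible events. We do not know whether that fragment is decidable, and it seems the most promising place to look for a complete calculus for asynchronous message passing.

\end{document}
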